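\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\W}{\mathrm{W}^\prime}

\begin{document}

\title{Excluding a Quarkophobic ${\mathbf{W}}^\prime$ beyond the High-Luminosity LHC Reach via Lepton Dipole Moments and Z-Pole Data}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A charged vector boson $\W$ that couples to leptons and to $\mathrm{W}\gamma$ or WZ, but not to quarks, escapes Drell--Yan searches. For a width equal to its mass $M$ and a lepton coupling $g_\ell=1$, the projected reach of the High-Luminosity LHC in vector boson fusion is 4.45 TeV ($\mathrm{W}\gamma$) and 2.3 TeV (WZ). We show that existing data go well past both values. Closing the fusion amplitude into a loop gives lepton dipole moments and a $\mathrm{Z}\ell\ell$ vertex that are enhanced by $M^2/m_W^2$ and contain the same product of couplings as the collider signal. Barring cancellations, the $\mathrm{W}\gamma$ scenario requires $M/g_\ell>20$ TeV from the muon $g-2$, 160 TeV from solar neutrino scattering, and 1700 TeV from red giants. The WZ scenario requires $g_\ell<0.01$ for every $M\gg m_Z$. In both scenarios, tree-level muon decay gives $M/g_\ell>9.0$ TeV with no reference to a cutoff.
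\end{abstract}

\maketitle

The Standard Model (SM) is tested in two ways: by producing new particles at the Large Hadron Collider (LHC), and by measuring the properties of known ones. Leptons are well suited to the second approach. Their couplings to the Z boson are known at the per-mille level~\cite{LEP}, the muon anomalous magnetic moment $a_\mu$ agrees with the current SM prediction~\cite{WP25}, and neutrino magnetic moments are tightly limited~\cite{XENON,CR}. A particle that hides from the LHC by avoiding quarks must still pass these tests.

A heavy charged vector $\W$ with SM-like couplings is excluded below 5.7 TeV~\cite{CMSlnu}, but that limit relies on quark annihilation. Production by vector boson fusion (VBF) has been studied for heavy vector triplets~\cite{Baker}, and the $\W\mathrm{W}\gamma$ vertex for isosinglets~\cite{GST}. Gurrola and Ruiz-\'Alvarez proposed a simplified quarkophobic model with only lepton and triple gauge couplings~\cite{GR}. Qureshi, Gurrola, and Ruiz-\'Alvarez analyzed its large-width regime with a Lorentz-equivariant classifier~\cite{QGR}. With $3000~\mathrm{fb}^{-1}$ at the High-Luminosity LHC (HL-LHC), they project a 95\% confidence level (CL) exclusion up to 4.45 TeV for a $\mathrm{W}\gamma$ coupling and 2.3 TeV for a WZ coupling. To our knowledge, no stronger result has been reported for this model.

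In this Letter, we derive limits from existing data that exceed these projections. The VBF signal comes from the amplitude $V\mathrm{W}\to\W\to\ell\nu$, with $V=\gamma,\mathrm{Z}$. Attaching the incoming W to the lepton line turns it into a correction to the $V\ell\ell$ or $V\nu\nu$ vertex. The longitudinal W that makes the resonance wide also enhances this loop. The resulting dipole moments scale as $1/m_W^2$, whereas those from loops with a $\W$ alone scale as $1/M^2$~\cite{LPQ}, where $M\equiv m(\W)$.

The closest earlier calculations concern anomalous couplings of the SM W, through their effect on $a_\mu$~\cite{Mery,AEW,CM} and on Z decays~\cite{HISZ}. The enhancement of a neutrino moment by the charged-lepton mass is familiar from models with right-handed currents~\cite{Kim,MS}. Our new results are the mixed W--$\W$ loops and the limits that they place on the VBF amplitude. We also apply the standard comparison of muon and beta decay~\cite{Marciano,CHM} to this model. All results are analytic.

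We first fix the model and treat muon decay. We then compute the loops and account for the $\W$ width. The experimental inputs and uncertainties come next, followed by the limits and a short discussion.

Let $W_\mu$ and $W'_\mu$ annihilate positive charge. The bosonic interactions of the model are
\begin{equation}
\label{eq:LV}
\begin{aligned}
\mathcal{L}_V={}& i g_1^V V^\mu\big(W^\dagger_{\mu\nu}W'^{\nu}-W'_{\mu\nu}W^{\dagger\nu}\big)\\
&+ i g_2^V V^{\mu\nu}W^\dagger_\mu W'_\nu+\mathrm{h.c.},
\end{aligned}
\end{equation}
where $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$, and likewise for $W$ and $W'$. We use the index structure of Ref.~\cite{GR} and include the factors of $i$ needed for hermiticity. The lepton interactions are $J^\mu W_\mu+J'^\mu W'_\mu+\mathrm{h.c.}$, with
\begin{equation}
\label{eq:J}
\begin{aligned}
J^\mu&=c\sum_\ell\bar\nu_\ell\gamma^\mu P_L\ell,\qquad c=\sqrt2\,m_W/v,\\
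J'^\mu&=2\sum_\ell\bar\nu_\ell\gamma^\mu\big(g_\ell^LP_L+g_\ell^RP_R\big)\ell .
\end{aligned}
\end{equation}
Here $P_{L,R}=(1\mp\gamma^5)/2$ and $v=246.22$ GeV. The couplings are real, flavor universal, and normalized as in Ref.~\cite{QGR}. Their signs do not affect our limits, so we take them positive. Neutrino masses are neglected for both chiralities.

We measure the bosonic couplings by the tree-level ratios $w_V=\Gamma(\W\to\mathrm{W}V)/M$. The scenarios SPM1 ($V=\gamma$) and SPM2 ($V=\mathrm{Z}$) of Ref.~\cite{QGR} correspond to $w_V=1$ and $g_\ell^L=g_\ell^R\equiv g_\ell$. We keep $w_V$ arbitrary. For $M\gg m_Z$~\cite{QGR},
\begin{equation}
\label{eq:wZ}
w_Z=\frac{(g_1^Z)^2M^4}{192\pi\, m_W^2m_Z^2}.
\end{equation}

The photon needs more care. The $g_1^\gamma$ term couples it to a current whose on-shell divergence is proportional to $(M^2-m_W^2)(W^\dagger\!\cdot W'-\mathrm{h.c.})$, so electromagnetic gauge invariance requires $g_1^\gamma=0$. For a transverse photon of momentum $q$ in the $\W$ rest frame, however, both terms of Eq.~\eqref{eq:LV} give the same structure,
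\[
(q\cdot\epsilon_W)(\epsilon_\gamma\cdot\epsilon_{W'})-(q\cdot\epsilon_{W'})(\epsilon_\gamma\cdot\epsilon_W).
\]
We therefore use the gauge-invariant form of SPM1, in which $\kappa\equiv g_2^\gamma$ supplies the whole partial width. The squared decay amplitude, summed over spins, is $\frac12\kappa^2(M^2-m_W^2)^2(m_W^{-2}+M^{-2})$. With $r=m_W^2/M^2$, this gives
\begin{equation}
\label{eq:wA}
w_\gamma=\frac{\kappa^2M^2(1-r)^3(1+r)}{96\pi\, m_W^2}\le\frac{\kappa^2M^2}{96\pi\, m_W^2}.
\end{equation}

At tree level, the $\W$ contributes to muon decay but not to semileptonic decays. It multiplies the left-handed muon decay amplitude by $1+\delta$, where
\begin{equation}
\label{eq:delta}
\delta=\frac{(2g_\ell^L)^2/M^2}{c^2/m_W^2}=\frac{2(g_\ell^L)^2v^2}{M^2}.
\end{equation}
Amplitudes that contain $g_\ell^R$ have different neutrino helicities, so they only add to the rate. Since quark mixing elements are extracted by normalizing to muon decay, their measured values obey
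\begin{equation}
\label{eq:ckm}
|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2\le(1+\delta)^{-2}.
\end{equation}

We now turn to the loops. In a constant electromagnetic field $F_{\mu\nu}$ or a constant field $Z_\mu$, Eq.~\eqref{eq:LV} becomes $W_\mu^\dagger X^{\mu\nu}W'_\nu+\mathrm{h.c.}$, with
\begin{equation}
\label{eq:X}
\begin{aligned}
X_\gamma^{\mu\nu}&=i\kappa F^{\mu\nu},\\
X_Z^{\mu\nu}&=g_1^Z\big(k^\mu Z^\nu+Z^\mu k^\nu-2\,k\!\cdot\! Z\,g^{\mu\nu}\big),
\end{aligned}
\end{equation}
where $k$ is the momentum of the charged bosons. Both tensors satisfy $k_\mu X^{\mu\nu}k_\nu=0$. Eliminating $W$ and $W'$ with unitary-gauge propagators then gives, to first order in $X$,
\begin{equation}
\label{eq:N}
\begin{gathered}
\delta\mathcal{L}=J^\alpha\,\frac{N_{\alpha\beta}}{(k^2-m_W^2)(k^2-M^2)}\,J'^{\dagger\beta}+\mathrm{h.c.},\\
N_{\alpha\beta}=X_{\alpha\beta}-\frac{k_\alpha k^\mu X_{\mu\beta}}{m_W^2}-\frac{X_{\alpha\nu}k^\nu k_\beta}{M^2}.
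\end{gathered}
\end{equation}
Contracting the neutrino fields gives the vertex of a charged lepton with momentum $p$ and mass $m_\ell$. Contracting the charged-lepton fields gives the neutrino vertex, of which we need the chirality-flipping part. To leading order in $m_\ell/m_W$,
\begin{align}
\delta\mathcal{L}_\ell&=2cg_\ell^L\int_k\bar\ell\,\gamma^\beta\frac{\slashed p+\slashed k}{(p+k)^2}\gamma^\alpha N_{\alpha\beta}P_L\ell+\mathrm{h.c.},\label{eq:Ll}\\
\delta\mathcal{L}_\nu&=2cg_\ell^R\int_k\bar\nu\,\gamma^\alpha\frac{m_\ell}{k^2}\gamma^\beta N_{\alpha\beta}P_R\nu+\mathrm{h.c.}\label{eq:Ln}
\end{align}
The measure, and its form after Wick rotation and angular averaging with $x=-k^2$, is
\begin{equation}
\label{eq:measure}
\begin{aligned}
\int_k&\equiv\int\frac{d^4k}{(2\pi)^4}\frac{i}{(k^2-m_W^2)(k^2-M^2)}\\
&\to-\frac{1}{16\pi^2}\int\frac{x\,dx}{(x+m_W^2)(x+M^2)}.
\end{aligned}
\end{equation}
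There is no tree-level W--$\W$ mixing, so these are the only one-loop contributions to the two vertices at order $c\,g_\ell\,g^V$.

For the photon, define $S=\gamma^\alpha\gamma^\beta X_{\gamma,\alpha\beta}=\kappa\,\sigma^{\mu\nu}F_{\mu\nu}$, and take the three terms of $N_{\alpha\beta}$ in Eq.~\eqref{eq:Ll} in turn. In the first, the neutrino propagator averages to $\slashed p/(2k^2)$, and $\gamma^\beta\slashed p\gamma^\alpha X_{\alpha\beta}=\frac12\{\slashed p,S\}$. Between on-shell spinors this gives $m_\ell S/(4k^2)$. In the second, the Dirac equation gives
\begin{equation}
\label{eq:ward}
\frac{\slashed p+\slashed k}{(p+k)^2}\,\slashed k\,P_L\ell=\Big[P_L-m_\ell\frac{\slashed p+\slashed k}{(p+k)^2}P_R\Big]\ell .
\end{equation}
The $P_L$ piece multiplies a factor odd in $k$ and drops out. In the other piece we may set $p=0$ and $k^\mu k^\nu\to k^2g^{\mu\nu}/4$, which leaves $-m_\ell SP_R/(4m_W^2)$. The same steps, applied to the outgoing spinor, turn the third term into $-m_\ell SP_L/(4M^2)$. In Eq.~\eqref{eq:Ln}, the average is simply
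\[
\gamma^\alpha\gamma^\beta N_{\alpha\beta}\to S\Big[1-\frac{k^2}{4m_W^2}-\frac{k^2}{4M^2}\Big].
\]

For the Z vertex we set $m_\ell=0$ and $p=0$ in Eq.~\eqref{eq:Ll}. The first term of $N_{\alpha\beta}$ gives $g_1^Z(2\slashed Z+4\,k\!\cdot\!Z\,\slashed k/k^2)\to3g_1^Z\slashed Z$. Because $k_\mu X_Z^{\mu\nu}=g_1^Z(k^2Z^\nu-k\!\cdot\!Z\,k^\nu)$, the other two give $-\frac34g_1^Zk^2(m_W^{-2}+M^{-2})\slashed Z$.

All three results can be written with the kernels
\begin{equation}
\label{eq:K}
K_n(x)=\frac{n+x/m_W^2+x/M^2}{(x+m_W^2)(x+M^2)}\ge\frac{1}{m_W^2(x+M^2)},
\end{equation}
where the inequality holds for $n\ge1$ and $x\ge0$. Adding the Hermitian conjugates, we obtain
\begin{align}
\delta\mathcal{L}_{\gamma\ell\ell}&=\frac{c\,g_\ell^Lm_\ell}{32\pi^2}\,\bar\ell S\ell\int K_2\,dx,\label{eq:r1}\\
\delta\mathcal{L}_{\gamma\nu\nu}&=\frac{c\,g_\ell^Rm_\ell}{32\pi^2}\,\bar\nu_\ell S\nu_\ell\int K_4\,dx,\label{eq:r2}\\
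\delta\mathcal{L}_{Z\ell\ell}&=-\frac{3c\,g_\ell^Lg_1^Z}{16\pi^2}\,\bar\ell\slashed ZP_L\ell\int xK_4\,dx.\label{eq:r3}
\end{align}
Equation~\eqref{eq:r3} holds at zero Z momentum. The nearest threshold lies at $q^2=(M+m_W)^2$, so moving to the Z pole, where $g_2^Z$ also enters, changes it by a relative $\mathcal{O}(m_Z^2/M^2)$. We use it for $M\gtrsim1$ TeV.

The integrals diverge, because the model is an effective theory with a cutoff $\Lambda$. It is meant to describe $\W$ production, so $\Lambda\ge M$. We take its Lagrangian to contain no further operators at that scale, and discuss this assumption below. Restricting the integrals to $x<\Lambda^2$, the right-hand side of Eq.~\eqref{eq:K} gives
\begin{equation}
\label{eq:L}
\begin{aligned}
L_\gamma&=\int_0^{\Lambda^2}\!\frac{dx}{x+M^2}\ge\ln2,\\
L_Z&=\frac1{M^2}\int_0^{\Lambda^2}\!\frac{x\,dx}{x+M^2}\ge1-\ln2 .
\end{aligned}
\end{equation}

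A sharp cutoff can overstate loop effects~\cite{BL}, so we also evaluate the $1/m_W^2$ terms in $d=4-2\eta$ dimensions. The angular factors $\frac14$ and $\frac34$ become $1/d$ and $1-1/d$. The two integrals in Eq.~\eqref{eq:L} become $\pm[1/\eta+\ln(\Lambda^2/M^2)+1]$, where $\Lambda$ is now the $\overline{\mathrm{MS}}$ scale. After subtraction,
\begin{equation}
\label{eq:MS}
L_\gamma=\ln\frac{\Lambda^2}{M^2}+\frac32,\qquad L_Z=-\ln\frac{\Lambda^2}{M^2}-\frac56 .
\end{equation}
In both schemes, and for all $\Lambda\ge M$, we have $L_\gamma\ge\ln2$ and $|L_Z|\ge1-\ln2$. We use these smallest values throughout.

Up to sign conventions, the dipole moments are defined by the operators $(e\,\Delta a_\mu/4m_\mu)\,\bar\mu\sigma^{\alpha\beta}\mu F_{\alpha\beta}$ and $\frac12\mu_\nu\,\bar\nu\sigma^{\alpha\beta}\nu F_{\alpha\beta}$. The SM Z coupling is $(2m_Z/v)\bar f\slashed Z(T_3P_L-Qs_W^2)f$, and Eq.~\eqref{eq:r3} changes $T_3$ to $-(1+\varepsilon)/2$ for charged leptons. With $\mu_B=e/2m_e$, Eqs.~\eqref{eq:wZ} and \eqref{eq:K}--\eqref{eq:L} give
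\begin{align}
|\Delta a_\mu|&\ge\frac{\sqrt2\,m_\mu^2\,g_\ell^L\kappa L_\gamma}{8\pi^2e\,m_Wv}\ge2.31\times10^{-8}\,g_\ell^L\kappa,\label{eq:amu}\\
\frac{|\mu_{\nu_\tau}|}{\mu_B}&\ge\frac{\sqrt2\,m_\tau m_e\,g_\ell^R\kappa L_\gamma}{8\pi^2e\,m_Wv}\ge1.88\times10^{-9}\,g_\ell^R\kappa,\label{eq:munu}\\
|\varepsilon|&\ge\frac{3\sqrt6}{2\pi^{3/2}}\,g_\ell^L\sqrt{w_Z}\,|L_Z|\ge0.202\,g_\ell^L\sqrt{w_Z}.\label{eq:eps}
\end{align}
We used $e=0.3028$, $m_W=80.37$ GeV, and $(m_e,m_\mu,m_\tau)=(0.511,105.66,1776.9)$ MeV. None of the right-hand sides contains $M$.

As a check, replace the $\W$ by the W itself: $M\to m_W$, $2g_\ell^L\to c$, and $2\kappa\to e\,\Delta\kappa_\gamma$. Equation~\eqref{eq:r1} then gives
\[
\Delta a_\mu\simeq\frac{G_Fm_\mu^2}{4\sqrt2\,\pi^2}\,\Delta\kappa_\gamma\ln\frac{\Lambda^2}{m_W^2},
\]
the known logarithm for an anomalous W magnetic moment~\cite{Mery,CM}.

So far the $\W$ propagator has been the free one, which needs justification for a wide resonance. Only spacelike momenta enter our observables. Assume that the full propagator has an unsubtracted K\"all\'en--Lehmann representation, so that its $g_{\mu\nu}$ coefficient is $D(x)=\int dt\,\rho(t)/(t+x)$ with $\rho\ge0$. Define the mass and the field normalization at any spacelike point $x_0>0$ by
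\[
D(x_0)=(x_0+M^2)^{-1},\qquad D'(x_0)=-D(x_0)^2 .
\]
For $x\ge0$, the Cauchy--Schwarz inequality gives
\[
\begin{aligned}
D(x_0)^2&\le D(x)\int dt\,\rho(t)\frac{t+x}{(t+x_0)^2}\\
&=D(x)\big[D(x_0)+(x-x_0)D(x_0)^2\big],
\end{aligned}
\]
and hence
\begin{equation}
\label{eq:KL}
D(x)\ge\frac{1}{x+M^2}.
\end{equation}
Our amplitudes are linear in the propagator. Each spin-one component contributes as above with $M^2\to t$, and spin-zero components add terms with the sign of the $x/M^2$ term in $K_n$. The dressed kernels are thus at least $D(x)/m_W^2$, and $1/M^2$ in Eq.~\eqref{eq:delta} becomes $D(0)$. By Eq.~\eqref{eq:KL}, dressing the propagator can only increase $\delta$ and the integrals in Eq.~\eqref{eq:L}, whatever the line shape.

We next collect the experimental inputs, using intervals of 1.96 standard deviations. The first-row sum in Eq.~\eqref{eq:ckm} is measured to be $0.9984(7)$~\cite{PDG}, which gives $\delta<1.5\times10^{-3}$. The difference $a_\mu^{\rm exp}-a_\mu^{\rm SM}=38(63)\times10^{-11}$~\cite{WP25} gives $|\Delta a_\mu|<162\times10^{-11}$ for either sign.

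XENONnT limits the effective moment of solar neutrinos to $6.4\times10^{-12}\mu_B$ at 90\% CL~\cite{XENON}. For flavor-diagonal moments, its square is at least $P_{e\tau}\mu_{\nu_\tau}^2$, where $P_{e\tau}=\sum_i|U_{ei}|^2|U_{\tau i}|^2$ at the relevant energies. With $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$, and $\sin^2\theta_{23}\ge0.40$~\cite{PDG}, one has $P_{e\tau}\ge0.16$ for any CP phase. Thus $|\mu_{\nu_\tau}|<1.6\times10^{-11}\mu_B$. The brightness of the tip of the red-giant branch gives $|\mu_\nu|<1.5\times10^{-12}\mu_B$ at 95\% CL for any flavor~\cite{CR}. The treatment of stellar uncertainties in that limit has been questioned~\cite{FDS}, so we quote the two separately.

For the Z vertex we use $R_\ell=\Gamma_{\rm had}/\Gamma_{\ell\ell}$. At one loop the $\W$ affects the quark couplings only through gauge boson self-energies. These change $s_W^2$ and the common normalization, and we leave both free. The normalization cancels in $R_\ell$. The leptonic asymmetries measure $s_\ell^2=y\,s_W^2$, where $y=1/(1+\varepsilon)$. Summing over five quark flavors,
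\[
R_\ell\propto\frac{\frac52y^2-\frac{14}3y\,s_\ell^2+\frac{44}9s_\ell^4}{1+(1-4s_\ell^2)^2}.
\]
Expanding about the SM values $s_\ell^2=0.2315$ and $R_\ell=20.75$~\cite{Dubovyk} gives
\begin{equation}
\label{eq:R}
\delta R_\ell/R_\ell=-2.33\,\varepsilon-0.84\,\delta s_\ell^2 .
\end{equation}
The measurements are $R_\ell=20.767(25)$ and, from leptonic asymmetries alone, $s_\ell^2=0.23113(21)$~\cite{LEP}. Allowing an uncertainty of $0.01$ on the SM value of $R_\ell$, we have $|\delta R_\ell/R_\ell|<3.4\times10^{-3}$ and $|\delta s_\ell^2|<10^{-3}$. Adding the two linearly gives $|\varepsilon|<2\times10^{-3}$.

The main theoretical uncertainty is the physics at $\Lambda$. As with any indirect limit in an effective theory, ours assume that the computed terms are not cancelled by other contributions. A completion could supply dipole or $\mathrm{Z}\ell\ell$ operators of the opposite sign. The assumption matters most for $\varepsilon$, which is quadratically sensitive to $\Lambda$ and has opposite signs in Eqs.~\eqref{eq:L} and \eqref{eq:MS}. For SPM2 with $g_\ell=1$, the cancellation would have to be accurate to 1\%. For SPM1 with $g_\ell=1$ and $M=4.45$ TeV, Eq.~\eqref{eq:munu} gives $5.9\times10^{-10}\mu_B$. That requires a cancellation to 3\% for XENONnT, or 0.3\% for red giants, and a separate one in $a_\mu$.

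The remaining uncertainties are smaller. We have not computed higher-order vertex corrections, whose expected relative size is $w_V/\pi$, about 30\% at $w_V=1$. Loops with a $\W$ alone lack the $M^2/m_W^2$ enhancement. Finally, each lepton flavor adds $g_\ell^2M/3\pi$ to the width. If these widths are counted in the benchmark condition $\Gamma=M$, then $w_V\ge1-1/\pi$ for $g_\ell\le1$, and the loop mass limits weaken by at most 18\%.

\begin{table}
\caption{Lower limits on $M$ in TeV for $w_V=1$. Limits are at 95\% CL, except for XENONnT (90\% CL) and the starred entries, for which Ref.~\cite{QGR} quotes a $3\sigma$ reach. The loop limits assume no cancellation.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $g_\ell=1$ & $g_\ell=0.6$ & $g_\ell=0.2$\\
\hline
\multicolumn{4}{l}{SPM1 ($\mathrm{W}\gamma$)}\\
HL-LHC projection~\cite{QGR} & 4.45 & 3.9 & $2.75^*$\\
Muon decay (tree level) & 9.0 & 5.4 & 1.8\\
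$a_\mu$ & 20 & 12 & 4.0\\
$\mu_\nu$, XENONnT & 160 & 96 & 32\\
$\mu_\nu$, red giants & 1700 & 1000 & 340\\
\hline
\multicolumn{4}{l}{SPM2 (WZ)}\\
HL-LHC projection~\cite{QGR} & 2.3 & 1.9 & $1^*$\\
Muon decay (tree level) & 9.0 & 5.4 & 1.8\\
$R_\ell$ & \multicolumn{3}{c}{all $M\gtrsim1$ TeV excluded}\\
\end{tabular}
\end{ruledtabular}
\end{table}

We can now state the limits. Equation~\eqref{eq:delta} gives
\begin{equation}
\label{eq:tree}
M>9.0\,g_\ell^L~\mathrm{TeV}
\end{equation}
in both scenarios. This involves no cutoff, and it already exceeds all four 95\% CL values quoted in Ref.~\cite{QGR}. For the photon coupling, Eqs.~\eqref{eq:amu} and \eqref{eq:munu} give the mass-independent limits
\begin{equation}
\label{eq:couplings}
\begin{aligned}
g_\ell^L\kappa&<7.0\times10^{-2} &&(a_\mu),\\
g_\ell^R\kappa&<8.5\times10^{-3} &&(\text{XENONnT}),\\
g_\ell^R\kappa&<8.0\times10^{-4} &&(\text{red giants}).
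\end{aligned}
\end{equation}
By Eq.~\eqref{eq:wA}, $\kappa\ge\sqrt{w_\gamma}\,(1.395~\mathrm{TeV})/M$, so
\begin{equation}
\label{eq:masses}
\frac{M}{\sqrt{w_\gamma}}>
\begin{cases}
20\,g_\ell^L~\mathrm{TeV} & (a_\mu),\\
160\,g_\ell^R~\mathrm{TeV} & (\text{XENONnT}),\\
1700\,g_\ell^R~\mathrm{TeV} & (\text{red giants}).
\end{cases}
\end{equation}
For the Z coupling, Eq.~\eqref{eq:eps} gives
\begin{equation}
\label{eq:Zlimit}
g_\ell^L\sqrt{w_Z}<0.01\qquad(M\gtrsim1~\mathrm{TeV}).
\end{equation}
Table~\ref{tab:limits} compares these results with the HL-LHC projections. The simplified model should not be taken literally at hundreds of TeV. The largest entries express how far the couplings must be reduced at LHC masses. At $M=4.45$ TeV, for example, XENONnT requires $g_\ell\sqrt{w_\gamma}<0.03$.

A narrower resonance does not restore the collider signal. The resonant VBF rate is proportional to $w_V$ times the branching fraction $\mathcal{B}$ into $e\nu$ and $\mu\nu$. By the inequality of arithmetic and geometric means,
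\begin{equation}
w_V\,\mathcal{B}=\frac23\,\frac{w_V\,g_\ell^2/\pi}{w_V+g_\ell^2/\pi}\le\frac{g_\ell\sqrt{w_V}}{3\sqrt\pi},
\end{equation}
and the right-hand side is the combination that we have limited. For the Z coupling, $w_Z\mathcal{B}<1.9\times10^{-3}$ at any width, compared with $0.16$ at $g_\ell=w_Z=1$.

In summary, the couplings that produce a quarkophobic $\W$ in VBF and let it decay to leptons also generate lepton dipole moments and shift the $\mathrm{Z}\ell\ell$ vertex. For the $\mathrm{W}\gamma$ benchmark with $g_\ell=1$, the projected reach of 4.45 TeV is exceeded by a factor of 2 at tree level. Barring cancellations, it is exceeded by a factor of 4.5 with $a_\mu$ and 36 with solar neutrino data. Under the same assumption, muon decay and $R_\ell$ together exclude the WZ benchmarks of Table~\ref{tab:limits} at every mass.

A VBF search remains a direct test that needs no assumption about the cutoff. A signal in the projected region would imply further new physics that cancels the effects computed here. Benchmarks that do not rely on such physics should satisfy Eqs.~\eqref{eq:tree}--\eqref{eq:Zlimit}.

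\end{document}
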